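# Interacting holographic tachyon model across the phantom divide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a covariant theory of a tachyon field coupled to dark matter that reproduces exactly the expansion history of interacting holographic dark energy, phantom phases included. The field is real and has no ghost or gradient instability. The construction extends from the big bang to any epoch at which the Hubble rate is still decreasing, which is the limit set by the null energy condition. It covers all times when $b^2+c^2>1$, where $b^2$ is the coupling and $c$ the holographic parameter. We prove that the holographic history is a nonlinear tracker over the whole range covered. For $b^2+c^2>1$ it attracts every expanding, spatially flat Friedmann-Robertson-Walker solution that contains dark matter.

## I. INTRODUCTION

The acceleration of the cosmic expansion, discovered with Type Ia supernovae [1], is usually attributed to a dark energy (DE) of unknown origin. Baryon acoustic oscillation data now suggest that its equation of state evolves and may have crossed the phantom divide $w=-1$ [2].

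One dynamical proposal rests on the bound of Cohen, Kaplan and Nelson [3], by which the vacuum energy in a region of size $L$ cannot exceed the mass of a black hole of that size. Li [4] saturated this bound with the future event horizon,

$$
\rho_\Lambda=\frac{3c^2}{L^2},\qquad L=a\int_a^\infty\frac{d\tilde a}{H\tilde a^2}, \tag{1}
$$

where the reduced Planck mass is set to one. Recent fits of this model give $c\simeq0.64$–$0.70$ [5]. Wang, Gong and Abdalla [6] added an energy transfer to dark matter (DM) of strength $b^2$, which defines the interacting holographic dark energy (IHDE) model. Li, Lin and Wang [7] showed that it avoids a big rip exactly when $b^2+c^2\ge1$.

Since Eq. (1) depends on the future, it is natural to look for a local field that generates the same evolution. The tachyon was used for this purpose in the noninteracting case in [8, 9]. Rozas-Fernández, Brizuela and Cruz [10] treated the IHDE model. They set the tachyon density equal to $\rho_\Lambda$ and reconstructed the potential numerically in the region $-1<w<0$, with the interaction imposed by hand. Micheletti [11] derived a different interaction from a Yukawa coupling, and needed $c\ge1$ to keep the field real in the future. Later reconstructions use the same matching of densities [12, 13].

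Related work goes in other directions. The noninteracting holographic crossing has been described with a ghost condensate [14], and a holographically motivated Hubble-running model has been embedded in modified gravity [15]. Matsumoto and Nojiri [16] stabilized reconstructed k-essence solutions by tuning a free function, which the tachyon does not have. Abdalla *et al.* [17] found an effective crossing numerically for a coupled tachyon with an exponential potential, with no holographic input.

In this paper we extend the result of [10] in three ways. We continue the tachyon description through the phantom phases, as far as the null energy condition allows. We derive the interaction from an action. We also prove that the holographic evolution is a nonlinear attractor of that action, which to our knowledge has not been done for any event-horizon reconstruction. We show that the first step is impossible if the tachyon density equals $\rho_\Lambda$. The only choice that preserves both the expansion history and the form of the interaction is

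$$
\rho_t=\lambda\,\frac{3c^2}{L^2}+3(1-\lambda)H^2 \tag{2}
$$

with a constant $\lambda$.

Several ingredients are known. Gravity fixes only the total dark energy-momentum tensor [18], and a field-dependent DM mass can imitate a phantom [19]. A tachyon potential can be read off from a given scale factor [20]. Cutoffs that combine several horizons appear in [21]. The local stability of coupled tachyon scaling solutions was studied in [22], and a Dulac function was used for a canonical field in [23]. Our comparison with limiting autonomous systems follows an idea of Markus [24].

In Sec. II we build the model and prove its stability. Section III contains the conclusions.

## II. COVARIANT INTERACTING HOLOGRAPHIC TACHYON MODEL

We take the tachyon action [25] together with cold DM particles of mass $m(\phi)$,

$$
S=\int d^4x\sqrt{-g}\left[\frac R2-V(\phi)\sqrt{1+g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi}\right]-\sum_j\int m(\phi)\,ds_j , \tag{3}
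$$

where $V$ and $m$ are positive. In a flat Friedmann-Robertson-Walker (FRW) universe we write $u=\dot\phi$ and $\gamma=(1-u^2)^{-1/2}$, so that

$$
\rho_t=V\gamma,\qquad p_t=-V/\gamma,\qquad w_t=u^2-1 . \tag{4}
$$

The particles have density $\rho_d\propto m(\phi)a^{-3}$. The equations of motion are

$$
3H^2=\rho_t+\rho_d,\qquad \dot\rho_d+3H\rho_d=Q_d\equiv\frac{m_\phi}{m}\,u\rho_d , \tag{5}
$$

$$
\frac{d(\gamma u)}{dt}+3H\gamma u+\gamma\frac{V_\phi}{V}+\frac{m_\phi}{m}\frac{\rho_d}{V}=0 , \tag{6}
$$

where the subscript $\phi$ denotes a derivative. Multiplying Eq. (6) by $Vu$ gives $\dot\rho_t+3H(\rho_t+p_t)=-Q_d$. The two forms are equivalent when $u\neq0$.

The history to be reproduced is that of [6, 10], where baryons and radiation are neglected. With $\rho=3H^2=\rho_m+\rho_\Lambda$ and a prime for the derivative with respect to $x=\ln a$, it obeys

$$
\rho_m'+3\rho_m=3b^2\rho,\qquad \rho_\Lambda'+3(\rho_\Lambda+p)=-3b^2\rho . \tag{7}
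$$

We assume $c>0$ and $0<b^2<1/3$. The upper bound is needed for an early DM era [7].

Let $y=\sqrt{\Omega_\Lambda}=c/(HL)$. Equation (1) gives $L'=L(1-y/c)$, and Eq. (7) then yields

$$
p=-f\rho,\qquad f=b^2+\frac{y^2}{3}+\frac{2y^3}{3c},\qquad \epsilon\equiv-\frac{H'}{H}=\frac32(1-f), \tag{8}
$$

$$
\frac{y'}{y}=\epsilon-1+\frac yc=\frac{P(y)}2,\qquad P=(1-y^2)\left(1+\frac{2y}c\right)-3b^2 . \tag{9}
$$

The cubic $P$ is concave for $y\ge0$, and $P(0)>0>P(1)$. It therefore has a single positive root $y_*$, which is less than one. By the *holographic history* we mean the solution in which $y$ grows from $0$ to $y_*$. Solutions with $y>y_*$ have $\rho_m<0$ in their past. Since $P(c)=3(1-b^2-c^2)$,

$$
\epsilon(y_*)=1-\frac{y_*}{c}>0\quad\Longleftrightarrow\quad b^2+c^2>1 , \tag{10}
$$

in agreement with [7].

Equations (8) and (9) integrate by partial fractions, as in the case $b=0$ [4]. Let $y_i$ be the roots of $P$, and put $k_i=2/[y_iP_y(y_i)]$ and $k_0=2/(1-3b^2)$. Then

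$$
a\propto y^{k_0}\prod_{i=1}^3\left(1-\frac y{y_i}\right)^{k_i},\qquad
H\propto y^{-1-k_0}\prod_{i=1}^3\left(1-\frac y{y_i}\right)^{-k_i(1-y_i/c)} , \tag{11}
$$

with a double root understood as a limit. The function $c/(yHa)$ has derivative $-1/(aH)$ and tends to zero as $a\to\infty$, so $c/(yH)$ is indeed the event horizon.

Let us first see how far the usual identification $\rho_t=\rho_\Lambda$ can go. It gives $u^2=1-f/y^2$, so the field is real only where

$$
b^2\le\frac23\,y^2\left(1-\frac yc\right). \tag{12}
$$

For every nonzero coupling this fails at early times, when $\Omega_\Lambda<3b^2/2$. For $b^2>8c^2/81$ it fails at all times. For $c\le1$ it also fails at late times, because $3[f(y_*)-y_*^2]=1+2y_*/c-3y_*^2>0$.

When $c<1$, no other interaction can repair the future evolution. The first equality in Eq. (9) holds for any energy transfer, and $w_t\ge-1$ implies $\epsilon\ge\frac32(1-y^2)$. Hence, for $0<y\le1$,

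$$
\frac{2y'}y\ge1+\frac{2y}c-3y^2\ge\kappa\equiv\min\left\{1,\frac2c-2\right\}>0 . \tag{13}
$$

The DM density would thus turn negative within $\kappa^{-1}\ln(1/\Omega_{\Lambda0})$ e-folds from today.

We therefore leave the division of $\rho$ between the two components open. Fix $0<y_1\le y_*$. We say that the action (3) *realizes* the holographic history up to $y_1$ if it has a solution with the following properties for $0<y<y_1$:

- its scale factor is the holographic one;
- $\dot\phi$ is bounded away from zero;
- the transfer has the form used in Eq. (7), $Q_d=3BH(\rho_d+\rho_t)$, for some constant $B$.

Such a solution has the same total $\rho$ and $p$ as the IHDE model. Put $\lambda=B/b^2$. Equations (5) and (7) show that $(\rho_d-\lambda\rho_m)a^3$ is constant. Moreover $(\ln\rho a^3)'=3f\ge3b^2$, so $\rho a^3\to0$ as $a\to0$. Both $\rho_d$ and $\rho_m$ lie between $0$ and $\rho$, so the constant vanishes. Thus $\lambda>0$ and

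$$
\rho_d=\lambda\rho_m,\qquad \rho_t=\Omega\rho,\qquad \Omega\equiv1-\lambda+\lambda y^2 , \tag{14}
$$

which is Eq. (2). All the pressure belongs to the tachyon, so

$$
u^2=\frac{\Omega-f}{\Omega},\qquad \Omega-f=1-b^2-\lambda+\left(\lambda-\frac13\right)y^2-\frac{2y^3}{3c}. \tag{15}
$$

We need $\Omega-f>0$ on the closed interval $[0,y_1]$. Its derivative is $2y(\lambda-\frac13-y/c)$, so its minimum lies at an endpoint. The condition is therefore

$$
0<\lambda<\lambda_1\equiv\min\left\{1-b^2,\ \frac{2\epsilon(y_1)}{3(1-y_1^2)}\right\}. \tag{16}
$$

Using $V^2=-\rho_tp_t$ and $m\propto\rho_da^3$, we obtain

$$
V=3H^2\sqrt{f\Omega},\qquad m\propto a^3H^2(1-y^2),\qquad
\phi=\int_0^y\sqrt{1-\frac f\Omega}\;\frac{2\,d\tilde y}{\tilde yPH}, \tag{17}
$$

with $a$ and $H$ given by Eq. (11).

Conversely, let $\lambda$ satisfy Eq. (16). The last integrand is positive and behaves as $\tilde y^{k_0}$ at the origin. Equation (17) then defines smooth positive functions $V(\phi)$ and $m(\phi)$ for $0<\phi<\phi_1\equiv\phi(y_1)$. If $y_1=y_*$ we have $\phi_1=\infty$, since $\phi'=u/H$ and $H$ decreases. Equation (5) and the conservation of the total energy hold by construction. Because $u\ne0$, Eq. (6) follows. We have proved the following.

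**Result 1.** *The action (3) realizes the holographic history up to $y_1$ if and only if $\epsilon(y_1)>0$. In particular, it realizes the entire history if and only if $b^2+c^2>1$. Up to $\phi\to\pm\phi+\mathrm{const}$ and the normalization of $m$, all realizations are given by Eqs. (16) and (17).*

This range is optimal. The function $\epsilon(y)$ is decreasing, and beyond its zero $\dot H>0$. In flat FRW general relativity no matter obeying the null energy condition can produce that.

The original densities are recovered as $\rho_m=\rho_d/\lambda$ and $\rho_\Lambda=\rho_t-(\lambda^{-1}-1)\rho_d$. They satisfy Eqs. (1) and (7) with the original $b$ and $c$. The ratio $p/\rho_\Lambda$ can cross $-1$ while $w_t$ stays above it.

If $y_1\le c(1-3b^2/2)$, Eq. (15) gives $\lambda_1=1-b^2$. Every interacting case plotted in [10] satisfies this inequality today, so its entire past is covered by reassigning a few per cent of $\rho_m$ to the field. Smaller values of $c$ also become accessible. For $\Omega_{\Lambda0}=0.73$ and $b^2=0.02$, Eq. (12) holds today only if $c\gtrsim0.89$. Result 1 covers the entire past for $c\gtrsim0.57$, although the reassigned fraction is then larger: $\lambda_1\simeq0.53$ for $c=0.7$.

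We now ask whether the holographic solution requires tuned initial data. We fix the functions (17) and consider arbitrary expanding solutions of Eqs. (5) and (6). Define

$$
v=\gamma u,\quad \sigma=\frac{\rho_d}{V},\quad d\tau=\frac{dt}{\phi},\qquad
A=\phi^2V,\quad \alpha=-\frac{\phi V_\phi}{V},\quad \beta=\frac{\phi\, m_\phi}{m}. \tag{18}
$$

Here $\gamma=\sqrt{1+v^2}$. We also set $E=\gamma+\sigma=3H^2/V$ and $K=3H\phi=\sqrt{3AE}$. The equations of motion become

$$
\frac{dv}{d\tau}=\alpha\gamma-\beta\sigma-Kv,\qquad
\frac{d\sigma}{d\tau}=\sigma\left[(\alpha+\beta)u-K\right], \tag{19}
$$

together with $d\ln\phi/d\tau=u$. They imply

$$
\frac{dE}{d\tau}=\alpha uE-K\left(E-\frac1\gamma\right)\le|\alpha|E-\sqrt{3AE}\,(E-1). \tag{20}
$$

We write $X=(v,\sigma)$ and denote the holographic solution by $\bar X(\phi)$.

The coefficients $A,\alpha,\beta$ have limits at the early end $\phi\to0$ and, if $y_1=y_*$, at the late end $\phi\to\infty$. To find them we evaluate them along $\bar X$. There $d\phi/d(H^{-1})=u/\epsilon$, so l'Hôpital's rule gives $dx/d\ln\phi=H\phi/u\to1/\epsilon$. At either end $y'\to0$, so Eq. (17) gives $(\ln V)'\to-2\epsilon$ and $(\ln m)'\to3-2\epsilon$. Therefore

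$$
A\to\frac{3u^2\sqrt{f\Omega}}{\epsilon^2}>0,\qquad \alpha\to2,\qquad \beta\to\frac{2f}{1-f}>0 , \tag{21}
$$

evaluated at $y=0$ or $y=y_*$. The potential is thus inverse-square at both ends. The slope $\beta$ of the mass goes from $2b^2/(1-b^2)$ to $(c+2y_*)/(c-y_*)$.

At each end $\bar X$ tends to a point $X_e$ with $\gamma^2=\Omega/f$ and $\sigma=(1-\Omega)/\sqrt{f\Omega}>0$. It does so as $|\tau|\to\infty$. Hence $X_e$ is a critical point of the *limit system*, which is Eq. (19) with the constant coefficients (21). We show next that $X_e$ attracts the whole half-plane $\sigma>0$ of that system.

A critical point with $\sigma>0$ satisfies

$$
K=(\beta+2)u,\quad \beta\sigma=\gamma\left[2-(\beta+2)u^2\right],\quad
E=\frac{\beta+2}{\beta\gamma},\quad \gamma u^2=\frac{3A}{\beta(\beta+2)} . \tag{22}
$$

Since $h=\gamma u^2$ increases with $u>0$, the only such point is $X_e$. The positivity of $\sigma$ means $u^2<2/(\beta+2)$, that is, $h(X_e)<h_1\equiv2/\sqrt{\beta(\beta+2)}$. Using $K/(2E)=\beta v/2$, the Jacobian at $X_e$ is

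$$
J=\begin{pmatrix}-\beta u\,(1+v^2/2)&-\beta\,(1+v^2/2)\\ \sigma\left[(\beta+2)\gamma^{-3}-\beta uv/2\right]&-\beta\sigma v/2\end{pmatrix}. \tag{23}
$$

Its trace is negative and $\det J=\beta(\beta+2)\sigma(1+v^2/2)\gamma^{-3}>0$. So $X_e$ is linearly stable.

On the invariant line $\sigma=0$ we have $dv/d\tau=\gamma(2-u\sqrt{3A\gamma})$. This has one zero $Y$, at which $K=2/u$ and $h(Y)=4/(3A)$. All other orbits on the line tend to $Y$ and are unbounded in the past. Since $h(X_e)h(Y)=h_1^2$, we have $h(Y)>h_1$, and so $(\beta+2)u-K>0$ at $Y$. Thus $\sigma$ grows near $Y$, which is a hyperbolic saddle whose stable manifold is the line.

Let $F$ be the vector field of the limit system and $W=\sigma^{-1-2/(\beta+2)}$. For $\sigma>0$, direct differentiation gives

$$
\nabla\cdot(WF)=-WK\left[\frac{\beta}{\beta+2}+\frac{uv+\sigma}{2E}\right]<0 . \tag{24}
$$

By Dulac's criterion there are no periodic orbits in the half-plane.

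Now take any orbit with $\sigma>0$. It is bounded in the future by Eq. (20), so its $\omega$-limit set is compact and invariant. That set can therefore meet the line $\sigma=0$ only at $Y$. It cannot equal $\{Y\}$, because $\sigma$ grows there. The Butler-McGehee lemma [26] states that an $\omega$-limit set which properly contains a hyperbolic critical point also contains another point of its stable manifold. This excludes $Y$ altogether. By the Poincaré-Bendixson theorem and Eq. (24), the set must contain $X_e$. The orbit therefore converges to $X_e$.

To return to variable coefficients, choose a positive matrix $G$ with $GJ+J^TG=-\mathbb 1$, and let $\|\xi\|^2=\xi^TG\xi$. Let $\mathcal E$ be a sufficiently small closed ball about $X_e$ in this norm, contained in the region $u,\sigma>0$. Let $\mathcal C$ be any compact subset of $\sigma>0$. There are then constants $\eta,T,\mu>0$ such that the following hold while $A,\alpha,\beta$ stay within $\eta$ of their limits.

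(i) *Solutions do not leave $\mathcal E$.* The limit field points strictly inward on the boundary of $\mathcal E$, and this persists for small $\eta$.

(ii) *Solutions starting in $\mathcal C$ lie in $\mathcal E$ after an interval $\Delta\tau=T$.* Each orbit of the limit system enters the interior of $\mathcal E$ and stays there. Compactness of $\mathcal C$ gives a common $T$. Gronwall's inequality on this finite interval extends the conclusion to small $\eta$.

(iii) *The distance between two solutions in $\mathcal E$, compared at equal $\phi$, decreases at least as fast as $\phi^{-\mu}$.* With $\ln\phi$ as time, the vector field is that of Eq. (19) divided by $u$. Its Jacobian $\mathcal J$ equals $J/u$ at $X_e$ for the limiting coefficients. By continuity, $\xi^TG\mathcal J\xi\le-\mu\|\xi\|^2$ throughout $\mathcal E$. Integrating along the segment that joins the two solutions gives $d\|\Delta X\|/d\ln\phi\le-\mu\|\Delta X\|$.

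We apply these facts first at the early end. Choose $\phi_a$ so small that, for $\phi\le\phi_a$, the coefficients are within $\eta$ of their limits and $\bar X\in\mathcal E$. Let a solution start in $\mathcal C$ at $\phi_i<e^{-T}\phi_a$. Since $|d\ln\phi/d\tau|<1$, it has $\phi<e^T\phi_i$ during the first interval $T$. By (ii) it then lies in $\mathcal E$. From there $\phi$ increases, and (i) and (iii) give $\|X-\bar X\|\le\mathrm{const}\times(\phi_i/\phi)^\mu$ up to $\phi_a$.

On any compact interval $[\phi_a,\phi_b]$ the equations, with $\phi$ as time, are smooth near $\bar X$. For small $\phi_i$, Gronwall's inequality shows that the deviation grows there by at most a fixed factor. If $y_1<y_*$ we take $\phi_b=\phi_1$. If $y_1=y_*$ we take $\phi_b$ so large that, beyond it, the coefficients are close to their late limits and $\bar X$ is interior to the late ball $\mathcal E$. For small $\phi_i$ the point $X(\phi_b)$ lies in that ball too, and (i) and (iii) apply again. Keeping the smaller of the two exponents $\mu$, we arrive at the following.

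**Result 2.** *Take any realization of Result 1 and any compact set $\mathcal C$ in the half-plane $\sigma>0$. There are constants $D,T,\mu>0$ such that every expanding solution that starts in $\mathcal C$ at a sufficiently small $\phi_i$ runs monotonically through the range $e^T\phi_i\le\phi<\phi_1$ and obeys there*

$$
|X(\phi)-\bar X(\phi)|\le D\,(\phi_i/\phi)^{\mu}. \tag{25}
$$

The initial deviation need not be small. Since $3H^2=V(\gamma+\sigma)$ and $w_t=-\gamma^{-2}$, the relative deviations of $H$ and $w_t$ obey bounds of the same form. The estimate holds through the onset of acceleration and through every crossing of $p/\rho_\Lambda=-1$ in the range.

When $y_1=y_*$, so that $b^2+c^2>1$, we can also drop the assumption of an early start. For this we need $V$ to be decreasing. Along the holographic solution $V^2=\rho_t\,f\rho$, and $\rho_t'=-3u^2\rho_t-3\lambda b^2\rho<0$. With $s=y/c<1$, Eqs. (8) and (9) give

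$$
\frac{(f\rho)'}{\rho}=-2b^2\epsilon+\frac{2y^2}{3}\left[\epsilon s-(1+3s)(1-s)\right]. \tag{26}
$$

Here $2\epsilon=3(1-b^2)-c^2(s^2+2s^3)<3-s^2-2s^3$. This is immediate for $c\ge1$, and for $c<1$ it follows from $1-b^2<c^2$. The identity

$$
2(1+3s)(1-s)-s(3-s^2-2s^3)=(1-s)^2(2+s)(1+2s) \tag{27}
$$

then shows that the bracket in Eq. (26) is negative. Hence $\alpha>0$. Also $\beta>0$, because $(\ln m)'=3b^2/(1-y^2)$. In view of Eq. (21), the functions $A,\alpha,\beta$ lie between positive constants on the whole range $0<\phi<\infty$.

Consider any expanding solution with $\sigma>0$. By Eq. (20), $E$ is bounded, so the solution exists for all later $\tau$. The Hubble rate decreases, since $\dot H=-(u^2\rho_t+\rho_d)/2$. The product $H\phi=\sqrt{AE/3}$ lies between positive constants. So $\phi$ is bounded away from zero, and $t\to\infty$ as $\tau\to\infty$.

Suppose that $H$ had a positive limit. Then $\phi$ would stay in a compact interval, and $\sigma\propto m/(Va^3)$ would tend to zero. The equation for $\dot H$ would give $\int u^2dt<\infty$, and hence $u\to0$ because $\dot u$ is bounded. Equation (19) would then give $dv/d\tau\ge\frac12\inf\alpha>0$ at late times, which contradicts the boundedness of $v$. Thus $H\to0$ and $\phi\to\infty$, and the coefficients tend to their late limits.

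Suppose next that $\sigma\to0$. Then $dv/d\tau=\gamma(2-u\sqrt{3A\gamma})+o(1)$ with $A$ at its limit, so $X\to Y$. This is impossible, because $\sigma$ grows near $Y$. The solution therefore returns at arbitrarily late times to some compact subset of $\sigma>0$. Applying (i) and (ii) with arbitrarily small balls gives $X\to X_e$.

It follows that $\epsilon=\frac32[1-1/(\gamma E)]$ tends to $1-y_*/c$. Also $x\to\infty$, because $dx/d\tau=K/3$. The event horizon of the solution is then finite, and by dominated convergence

$$
HL=\int_x^\infty d\tilde x\,\exp\left[-\int_x^{\tilde x}(1-\epsilon)\,d\hat x\right]\longrightarrow\frac c{y_*}. \tag{28}
$$

Since also $\rho_t/(3H^2)\to1-\lambda+\lambda y_*^2$, we have our last result.

**Result 3.** *Let $b^2+c^2>1$ and take any realization of the entire history. Every expanding flat FRW solution with $\rho_d>0$, whatever its initial $\phi>0$ and $|\dot\phi|<1$, exists for all later times and satisfies $X-\bar X\to0$. Its own event horizon $L$ is finite, and the ratio of the two sides of Eq. (2) tends to one.*

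The rate of approach follows from Eq. (23). Linear deviations in either limit system scale as $a^\nu$, where

$$
\nu^2+\frac32(1+f)\,\nu+\frac{9f(1-\Omega)(\Omega+f)}{2\Omega(\Omega-f)}=0 . \tag{29}
$$

At the early end $f=b^2$ and $\Omega=1-\lambda$. For $\lambda=1-2b^2$, for example, the deviations oscillate with amplitude $a^{-3(1+b^2)/4}$. If $b\to0$ at fixed $\lambda$, one root tends to zero. The early tracking is therefore due to the interaction.

For inhomogeneous fluctuations of the field, the terms of Eq. (3) that are quadratic in derivatives of $\delta\phi$ are

$$
\frac{a^3V\gamma^3}{2}\left[\dot{\delta\phi}^{\,2}-c_s^2\frac{(\nabla\delta\phi)^2}{a^2}\right],\qquad c_s^2=\frac f\Omega . \tag{30}
$$

The coupling contains no derivatives of $\phi$ and does not alter them. The kinetic coefficient is positive and $b^2<c_s^2<1$. The field thus has no ghost, gradient instability or superluminal propagation, even where $p/\rho_\Lambda<-1$.

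The field does mediate an extra attraction between DM particles, as in coupled quintessence [27]. In the quasistatic approximation, well inside the sound horizon, $V\gamma\nabla^2\delta\phi/a^2=(m_\phi/m)\delta\rho_d$. The strength of the force relative to gravity is then

$$
\frac{2(m_\phi/m)^2}{V\gamma}=\frac{6b^4}{(1-y^2)^2(\Omega-f)} . \tag{31}
$$

Structure formation is therefore sensitive to $\lambda$, although the expansion history is not.

Finally, the construction is not tied to a constant coupling. Replace $b^2$ in Eqs. (7)–(9) by any smooth positive function of $y\in[0,1]$ that is below $1/3$ at $y=0$, and let $y_*$ be the first zero of $P$. Equation (17) and the proof of Result 2 use only smoothness, the inequalities $0<f<\Omega<1$ on $[0,y_1]$, and $y'\to0$ at the ends. They therefore remain valid whenever $0<\lambda<\min_{[0,y_1]}(1-f)/(1-y^2)$.

## III. CONCLUSIONS

We have embedded the IHDE expansion history in a local, covariant tachyon theory. The identification $\rho_t=\rho_\Lambda$ of [10] fails at early times for every nonzero coupling, and for $c<1$ no choice of interaction can sustain it indefinitely. Equation (2) is the only modification that keeps the history and the form of the interaction. With it a real field describes the evolution from the big bang, across the phantom divide, up to any epoch with $\dot H<0$.

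The holographic evolution is also selected dynamically. Solutions that start early approach it as a power law, uniformly over the range covered. When $b^2+c^2>1$, every expanding solution with DM ends up obeying the holographic relation (2), although the action makes no reference to the future.

The attractor results concern flat FRW solutions without baryons or radiation, which is the setting of [10]. For inhomogeneous perturbations we have established only the absence of ghost and gradient instabilities of the field. Whether the model fits the data, especially for $c\simeq0.7$ where $1-\lambda$ is large, must be decided by a full perturbation analysis that includes those components.

## References

[1] A. G. Riess *et al.*, Astron. J. **116**, 1009 (1998); S. Perlmutter *et al.*, Astrophys. J. **517**, 565 (1999).

[2] M. Abdul Karim *et al.* (DESI), Phys. Rev. D **112**, 083515 (2025).

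[3] A. G. Cohen, D. B. Kaplan and A. E. Nelson, Phys. Rev. Lett. **82**, 4971 (1999).

[4] M. Li, Phys. Lett. B **603**, 1 (2004).

[5] T.-N. Li *et al.*, arXiv:2411.08639.

[6] B. Wang, Y. Gong and E. Abdalla, Phys. Lett. B **624**, 141 (2005).

[7] M. Li, C. Lin and Y. Wang, arXiv:0801.1407.

[8] J. Zhang, X. Zhang and H. Liu, Phys. Lett. B **651**, 84 (2007).

[9] M. R. Setare, Phys. Lett. B **653**, 116 (2007).

[10] A. Rozas-Fernández, D. Brizuela and N. Cruz, arXiv:1002.2929.

[11] S. M. R. Micheletti, arXiv:0912.3992; arXiv:1009.6198.

[12] A. Pasqua, arXiv:2605.18934.

[13] E. N. Saridakis, G. G. Luciano, A. Lymperis and E. C. Telali, arXiv:2609.28331.

[14] X. Zhang, Phys. Rev. D **74**, 103505 (2006).

[15] A. De Felice, B. Gumjudpai, S. Tsujikawa and J. Zidich, arXiv:2611.17374.

[16] J. Matsumoto and S. Nojiri, arXiv:1001.0220.

[17] E. Abdalla *et al.*, arXiv:2605.20060.

[18] M. Kunz, Phys. Rev. D **80**, 123001 (2009).

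[19] S. Das, P. S. Corasaniti and J. Khoury, Phys. Rev. D **73**, 083509 (2006); see also D. Sapone and E. Arratia, arXiv:2611.12792.

[20] T. Padmanabhan, Phys. Rev. D **66**, 021301 (2002).

[21] S. Nojiri and S. D. Odintsov, Gen. Rel. Grav. **38**, 1285 (2006).

[22] B. Gumjudpai, T. Naskar, M. Sami and S. Tsujikawa, JCAP **06** (2005) 007.

[23] A. Alho, W. C. Lim and C. Uggla, arXiv:2201.07596.

[24] L. Markus, in *Contributions to the Theory of Nonlinear Oscillations*, Vol. 3 (Princeton University Press, 1956), p. 17.

[25] A. Sen, Mod. Phys. Lett. A **17**, 1797 (2002).

[26] H. L. Smith and P. Waltman, *The Theory of the Chemostat* (Cambridge University Press, 1995), Ch. 1.

[27] L. Amendola, Phys. Rev. D **69**, 103524 (2004).
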